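# Record trees of arbitrary random walks: phases, distribution, volume growth and scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a process indexed by $\mathbb Z$ with stationary and ergodic real increments. Its record graph joins each time $i$ to the first $j>i$ with $S_j\ge S_i$. A necessary and sufficient condition is given for each of the three phases of this graph (finite trees, one two-ended tree, one one-ended tree), with no moment assumption. In particular, the phase is determined when the mean is zero.

For every random walk, the component of $0$ is identified as an explicit unimodular multi-type Galton-Watson tree. When it is infinite, the volume $V_r$ of its ball of radius $r$ satisfies $\sum_{k\le V_r}\mathbb P[S_k\ge0]/k=\log r+O(1)$ in probability, uniformly over all step distributions. If $\mathbb P[S_n\ge0]\to\rho$, then the growth exponent is $1/\rho$, and every value in $[1,\infty]$ occurs at mean zero. For a walk attracted to a non-monotone strictly stable process, which may jump in both directions, the rescaled record tree converges to a self-similar real tree.

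Finally, the record representable Family Trees are shown to be exactly the unimodular ones.

## 1. Introduction

Let $X=(X_n)_{n\in\mathbb Z}$ be a stationary sequence of real random variables, and define $S$ by $S_0=0$ and $S_{n+1}-S_n=X_n$. The *record* of an integer $i$ is
$$R(i)=\inf\{n>i:S_n\ge S_i\}\in\mathbb Z\cup\{\infty\}.$$
The *record graph* has vertex set $\mathbb Z$ and an edge from $i$ to $R(i)$ whenever $R(i)<\infty$. The component of $0$, rooted at $0$, is denoted by $[T,0]$.

This graph was introduced by Baccelli and Roy Choudhury [7] for integer-valued sequences. Their main theorem concerns an ergodic $X$ with a mean $m$. The components are finite if $m<0$, the graph is a two-ended tree if $m>0$, and it is a tree with one or two ends if $m=0$. They also compute the distribution of $[T,0]$ when the $X_n$ are i.i.d. with values in $\{-1,0,1,\dots\}$, that is, for walks that are skip-free to the left. Four questions are considered here.

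- **(Q1)** What decides the phase when the mean is zero or does not exist?
- **(Q2)** What is the distribution of $[T,0]$ for a general random walk?
- **(Q3)** What does $T$ look like at large scales?
- **(Q4)** Exactly which random trees arise as $[T,0]$?

### 1.1. Some terminology

The vocabulary is that of [4, 7]. A *Family Tree* is a locally finite directed tree in which each vertex points to at most one other vertex, its *parent*. A random rooted graph is *unimodular* if, under every isomorphism-invariant rule for transporting mass, the root sends and receives the same expected mass.

By the classification theorem of [4], a unimodular Family Tree is a.s. finite (class $\mathcal F/\mathcal F$), two-ended (class $\mathcal I/\mathcal F$) or one-ended (class $\mathcal I/\mathcal I$). In the last two classes every vertex has a parent. The vertices with infinitely many descendants form a bi-infinite path in class $\mathcal I/\mathcal F$, and there are none in class $\mathcal I/\mathcal I$.

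### 1.2. Statement of the results

Question (Q1) is answered by Theorem 2 for every real ergodic sequence. The components are finite if and only if $S_n\to-\infty$. The graph is two-ended if and only if either $S_{-n}\to-\infty$, or $X_n=W_n-W_{n+1}$ for a non-negative stationary sequence $W$ with an atom at $0$. For integer increments of mean zero, there are two ends exactly when $\sup_{n\ge0}S_n<\infty$.

As for (Q2), Theorem 6 gives the distribution of $[T,0]$ for every step distribution on $\mathbb R$. It is a multi-type Galton-Watson tree whose types are ladder heights. One construction covers the three phases, and it reduces to the three trees of [7] in the skip-free case.

The main results concern (Q3), and they make the phase transition quantitative. Let $d$ be the graph distance and let $V_r$ be the number of vertices within distance $r$ of $0$. For every random walk whose record graph is connected, Theorem 11 shows that
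$$\exp\Big(\sum_{k\le V_r}\frac{\mathbb P[S_k\ge0]}{k}\Big)\quad\text{is of order } r,$$
with absolute constants. If $\mathbb P[S_n\ge0]\to\rho$, then $V_r=r^{1/\rho+o(1)}$ a.s. For symmetric atomless steps, however heavy their tails, Theorem 10 gives
$$\mathbb E[d(0,n)]=4n\binom{2n}{n}4^{-n}.\tag{1}$$
If $S_n/b_n$ converges to a stable law of index $\alpha$ and positivity parameter $\rho\in(0,1)$, Theorem 16 shows that the rescaled record tree converges to a real tree depending only on $(\alpha,\rho)$.

The answer to (Q4), for unordered trees, is that unimodularity is necessary and sufficient (Theorem 21).

### 1.3. Literature and novelty

The closest work is [7], together with the thesis [18]. The description of descendants in Lemma 1 and the idea of decomposing the reversed walk into excursions are taken from there. Theorem 2 is elementary. Its proof uses the construction of Loynes [16], and the linear speed of divergence that it contains is a theorem of Kesten [15]. Recovering a tree from the descendants of its root, as in Theorem 6, goes back to Aldous [2] and is also used in [4, 7].

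The coding of Galton-Watson trees by skip-free walks, and the resulting scaling limits, are classical [3, 12, 13]. That theory requires a limit process without negative jumps. For a single starting time, the convergence of record counts to the local time at the supremum is proved for general walks by Chaumont and Doney [10]. Lemma 18 is a version of their result for several starting times. The universality of the number of records of a symmetric walk was observed by Majumdar and Ziff [17]. These two works describe one ancestral line of $T$, and not the tree.

Volume estimates for Galton-Watson trees conditioned to survive are in [8, 11]. Corollary 14 computes the unimodular dimensions of $T$. As a special case it gives the value $\alpha/(\alpha-1)$ conjectured in [5, Conjecture 4.10 of the arXiv version] for Eternal Galton-Watson Trees. For $\alpha>1$, that special case is close to the estimates of [11, 20].

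Beyond the skip-free case, Theorems 6, 11 and 16 appear to be new, as does the distance formula of Theorem 10.

## 2. Preliminaries

### 2.1. Ancestors and descendants

Set $R(\infty)=\infty$. The *ancestors* of $i$ are the finite terms of $i,R(i),R^2(i),\dots$, so that $i$ is counted among them. Write
$$D_k(i)=\{j:R^k(j)=i\},\qquad D(i)=\bigcup_{k\ge0}D_k(i),\qquad L(i)=\inf D(i).$$
For $i\le j$, let $U(i,j)$ be the number of ancestors of $i$ in $[i,j)$.

**Lemma 1.** *Let $i\le j\le k$.*

1. *One has $i\in D(j)$ if and only if $S_j=\max_{i\le l\le j}S_l$. Hence $D(j)$ is an interval of integers with right endpoint $j$.*
2. *The common ancestors of $i$ and $j$ are the ancestors of $i$ in $[j,\infty)$. The closest one, if there is one, is $R^{U(i,j)}(i)$.*
3. *$U(i,k)\le U(i,j)+U(j,k)$.*

*Proof.* By induction, the iterates $R^l(i)$ list the times at which $S$ equals its running maximum started from time $i$. This is the first statement. If $w\ge j$ is an ancestor of $i$, then $D(w)$ contains $[i,w]$ and hence $j$. The other two statements follow. ∎

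### 2.2. Mass transport and the Sparre Andersen formula

If $g(i,j)\ge0$ is a shift-covariant function of $X$, then stationarity gives
$$\mathbb E\sum_jg(0,j)=\mathbb E\sum_jg(j,0).\tag{2}$$
In particular $\mathbb E[\#D_1(0)]=\mathbb P[R(0)<\infty]\le1$, so the record graph is a.s. locally finite. By (2), $[T,0]$ is a unimodular Family Tree.

For $k\ge0$ and real $x\ge0$, define
$$u_k=\mathbb P[\#D(0)>k],\qquad a(x)=\mathbb E[\min(\#D(0),x)].$$
The function $a$ is concave and non-decreasing, $a(1)=1$, and $a(n)=u_0+\dots+u_{n-1}$. Since $u_k=\mathbb P[-k\in D(0)]=\mathbb P[0\in D(k)]$, one also has
$$a(n)=\mathbb E[U(0,n)].\tag{3}$$
If $X$ is i.i.d., then $u_k=\mathbb P[S_1\ge0,\dots,S_k\ge0]$ by Lemma 1 and time reversal. The Sparre Andersen formula [14, Section XII.7] then reads
$$G(s):=\sum_{k\ge0}u_ks^k=\exp\Big(\sum_{k\ge1}\frac{p_k}{k}s^k\Big),\qquad p_k:=\mathbb P[S_k\ge0],\quad 0\le s<1.\tag{4}$$

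## 3. Phase transition of the record graph without moment assumptions

In this section $X$ is stationary and ergodic. A *factor* of $X$ is a sequence of the form $W_n=\varphi((X_{n+k})_{k\in\mathbb Z})$, with $\varphi$ real and measurable. The following condition will be needed.

**(C)** There is a factor $W\ge0$ with $\mathbb P[W_0=0]>0$ such that $X_n=W_n-W_{n+1}$ a.s.

**Theorem 2.** *Let $X$ be a stationary and ergodic sequence of real random variables.*

1. *All components are of class $\mathcal F/\mathcal F$ if and only if $S_n\to-\infty$ a.s. as $n\to\infty$.*
2. *The record graph is connected and of class $\mathcal I/\mathcal F$ if and only if $S_{-n}\to-\infty$ a.s. as $n\to\infty$, or (C) holds.*
3. *In all other cases, the record graph is a.s. connected and of class $\mathcal I/\mathcal I$.*

*Moreover, $S_n\to-\infty$ implies $\limsup S_n/n<0$, and $S_{-n}\to-\infty$ implies $\limsup S_{-n}/n<0$.*

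The theorem is proved after a lemma on the two random sets
$$\mathcal O=\{i:S_n<S_i\ \text{for all } n>i\},\qquad\mathcal S=\{i:S_n\le S_i\ \text{for all } n<i\}.$$
These are the vertices with no parent and the vertices with infinitely many descendants. By ergodicity, each set is either a.s. empty or a.s. unbounded in both directions.

**Lemma 3.** *At most one of $\mathcal O$ and $\mathcal S$ is non-empty. If $\mathcal O\neq\emptyset$, then the components are the intervals $(i',i]$ between consecutive points of $\mathcal O$. Otherwise the graph is connected, with two ends if $\mathcal S\ne\emptyset$ and one end if $\mathcal S=\emptyset$.*

*Proof.* A point of $\mathcal O$ cannot lie to the left of a point of $\mathcal S$, which gives the first claim. Let $i'<i$ be consecutive in $\mathcal O$ and let $k\in(i',i]$. By Lemma 1, $k$ has no ancestor larger than $i$. Its last ancestor lies in $\mathcal O$, and is therefore $i$.

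If $\mathcal O=\emptyset$, then the graph is connected by Lemma 1(2), and all ancestral lines define the same end. Any other end is represented by a ray that always moves from parent to child, and such a ray lies in $\mathcal S$. If $\mathcal S\neq\emptyset$, then $R$ maps each point of $\mathcal S$ to the next one. So $\mathcal S$ is a bi-infinite path and provides exactly one further end. ∎

*Proof of Theorem 2.* *(Proof of 1.)* If $S_n\to-\infty$, then the last time at which $(S_n)_{n\ge0}$ is maximal belongs to $\mathcal O$.

Conversely, suppose that $\mathcal O\ne\emptyset$. Then $M_n=\sup_{k\ge n}S_k$ is attained at the first point of $\mathcal O$ in $[n,\infty)$. The factor $M_n-M_{n+1}$ is non-negative, and it is positive for $n\in\mathcal O$. By the ergodic theorem,
$$\limsup_{n\to\infty} S_n/n\le\lim_{n\to\infty} M_n/n=-\mathbb E[M_0-M_1],\tag{5}$$
and the right-hand side lies in $[-\infty,0)$.

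*(Proof of 2.)* Under (C), $S_n=W_0-W_n$, and a.s. $W_n=0$ for some $n\le0$. Thus under either of the two conditions, $(S_n)_{n\le0}$ attains its maximum, at a point which belongs to $\mathcal S$.

Conversely, suppose that $\mathcal S\neq\emptyset$. Then $M'_n=\sup_{k\le n}S_k$ is finite, and $M'_{n+1}-M'_n$ is a non-negative factor. If its mean is positive, then $\limsup S_{-n}/n\le\lim M'_{-n}/n<0$. If its mean is zero, then $M'$ is constant. In that case $W_n=M'_n-S_n$, which vanishes on $\mathcal S$, satisfies (C).

Statement 3 now follows from Lemma 3. ∎

**Corollary 4.** *Suppose that $m=\mathbb E[X_0]$ exists in $[-\infty,\infty]$. The class is $\mathcal F/\mathcal F$ if $m<0$ and $\mathcal I/\mathcal F$ if $m>0$. If $m=0$, the class is $\mathcal I/\mathcal F$ when (C) holds and $\mathcal I/\mathcal I$ otherwise. For integer increments with $m=0$, condition (C) is equivalent to $\sup_{n\ge0}S_n<\infty$ a.s.*

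*Proof.* Since $S_n/n\to m$ and $S_{-n}/n\to-m$, only the last statement is not contained in Theorem 2. Condition (C) gives $S_n\le W_0$. Conversely, if the supremum is finite, then every $M_n$ is finite, and it is attained because $S$ is integer-valued. Inequality (5) remains valid, so $m=0$ forces $M$ to be constant. Then $W_n=M_n-S_n$ satisfies (C). ∎

Thus every two-ended example of mean zero has the same form as the queueing example of [7].

For a random walk that is not identically zero, $(-S_{-n})_{n\ge0}$ is a copy of $(S_n)_{n\ge0}$. The classes $\mathcal F/\mathcal F$, $\mathcal I/\mathcal F$ and $\mathcal I/\mathcal I$ then correspond to drift to $-\infty$, drift to $+\infty$ and oscillation, respectively.

**Example 5** (Two one-ended trees)**.** Let $X_n=\xi_{n+1}-\xi_n$, with $\xi_n$ i.i.d. and uniform on $(0,1)$. Then $S$ is bounded, but $\mathcal O=\mathcal S=\emptyset$. So the last statement of Corollary 4 fails for real increments.

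Now let $X_n=1+\xi_{n+1}-\xi_n$, with $\xi_n\ge0$ i.i.d. of infinite mean. Then $S_n\to+\infty$, while $\limsup S_{-n}=+\infty$ by the Borel-Cantelli lemma. So drift to $+\infty$ does not imply two ends in general.

## 4. Record vertex-shift on arbitrary random walks

In Sections 4 to 6, except in Theorem 10, $X$ is i.i.d. Its common distribution is denoted by $\mu$.

### 4.1. A unimodular multi-type Galton-Watson tree

Let $\nu$ be the distribution on $(0,\infty]$ of the first strict descending ladder height. This is the value of $-S_n$ at the first $n\geq1$ with $S_n<0$, and it is $\infty$ if there is no such $n$.

Call $(x;h_1,\dots,h_k)\in\mathbb R\times(0,\infty]^k$ a *family* if $k$ is the smallest index $l\ge0$ with $h_1+\dots+h_l>x$. In particular, $k=0$ exactly when $x<0$. The *type* of the family is $h_1+\dots+h_k-x\in(0,\infty]$.

The measures $\mu(dx)\nu(dh_1)\cdots\nu(dh_k)$, $k\ge0$, restricted to families, add up to a probability measure $\Pi$. Let $Q(h,\cdot)$ be the conditional distribution of a family under $\Pi$ given that its type is $h$. Let $\beta$ be the mean of $k$ under $\Pi$. Lemma 7 below shows that the type has distribution $\nu$ and that $\beta\le1$.

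Let $GW_h$ be the following ordered multi-type Galton-Watson tree. The root has type $h$. A vertex of type $h'$ draws a family from $Q(h',\cdot)$ and receives $k$ children, of types $h_1,\dots,h_k$.

Next, define a measure on pairs consisting of a family and an index $j\in\{1,\dots,k\}$ by
$$\widehat Q(h,\cdot)=\mu(dx)\,\delta_h(dh_j)\prod_{l\le k,\ l\ne j}\nu(dh_l).\tag{6}$$
The pairs with a given $j$ have total mass $(\mu\otimes\nu^{\otimes(j-1)})[h_1+\dots+h_{j-1}\le x]=\Pi[k\ge j]$. Hence $\widehat Q(h,\cdot)$ has mass $\beta$ for every $h$.

The rooted tree $\mathbf T(\mu)$ is built as follows. The root receives a type $h$ with distribution $\nu$ and a descendant tree $GW_h$. Then the following *growth step* is repeated, where $v$ is the current top vertex and $h$ is its type.

- With probability $1-\beta$, the construction stops.
- Otherwise, a family and an index $j$ are drawn from $\widehat Q(h,\cdot)/\beta$. A new top vertex is added, whose type is that of the family. Its $j$-th child is $v$. For $l\neq j$, its $l$-th child is the root of an independent $GW_{h_l}$.

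### 4.2. Distribution of the component of $0$

In the record graph, number the children of each vertex from right to left. Give $i$ the type $H(i)=S_{L(i)-1}-S_i$ if $L(i)$ is finite, and $H(i)=\infty$ otherwise. By Lemma 1 and time reversal, $H(0)$ has distribution $\nu$.

**Theorem 6.** *For every probability measure $\mu$ on $\mathbb R$, the ordered tree $[T,0]$ with types $H$ has the distribution of $\mathbf T(\mu)$.*

Let $\Lambda$ be the distribution of the ordered typed tree $D(0)$. The proof rests on a recursive description of $\Lambda$.

**Lemma 7.** *Let $\xi\sim\mu$ and $t_1,t_2,\ldots\sim\Lambda$ be independent, and let $h_l$ be the root type of $t_l$. Let $k$ be the index for which $(\xi;h_1,\dots,h_k)$ is a family. Attach $t_1,\dots,t_k$ to a new root carrying the type of this family. The resulting tree has distribution $\Lambda$.*

*Consequently, the type has distribution $\nu$ under $\Pi$, $\beta=\mathbb P[R(0)<\infty]$, and $\Lambda=\int\nu(dh)\,GW_h$.*

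*Proof.* Put $i_1=-1$, and $i_{l+1}=L(i_l)-1$ as long as this is finite. Thus $i_{l+1}$ is the first time to the left of $i_l$ at which $S$ exceeds $S_{i_l}$. The typed tree $D(i_l)$ is a function of the $X_n$ with $i_{l+1}\le n<i_l$.

Apply the strong Markov property to $X_{-2},X_{-3},\dots$. It shows that the trees $D(i_l)$ are the terms of an i.i.d. sequence with distribution $\Lambda$, independent of $X_{-1}$, listed up to the first infinite one.

An integer $j<0$ is a child of $0$ if and only if $S_n<S_j$ for all $j<n<0$, and $S_j\le0$. The first condition says that $j$ is one of the $i_l$. Moreover,
$$S_{i_l}=H(i_1)+\dots+H(i_{l-1})-X_{-1}.$$
So the children of $0$ are $i_1,\dots,i_k$, where $(X_{-1};H(i_1),\dots,H(i_k))$ is a family. If this family has finite type, then $L(0)-1=i_{k+1}$, and $H(0)=S_{i_{k+1}}$ is that type. Otherwise $D(i_k)$ is infinite and $H(0)=\infty$. This proves the recursion, and with (2) it gives the statements on the type and on $\beta$.

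Given the family, the trees $t_1,\dots,t_k$ are independent, and $t_l$ has distribution $\Lambda$ conditioned on root type $h_l$. Iterating this over the generations identifies $\Lambda$ with $\int\nu(dh)\,GW_h$. ∎

*Proof of Theorem 6.* On the event $\{R^n(0)<\infty\}$, consider the typed tree $D(R^n(0))$ with the marked vertex $0$. Let $\Lambda_n$ be its distribution, which is a sub-probability measure. By (2), for measurable $f\ge0$,
$$\Lambda_n(f)=\mathbb E\sum_{v\in D_n(0)}f(D(0),v).$$
In the same expression for $\Lambda_{n+1}$, sort the vertices $v$ according to the child of $0$ from which they descend. Lemma 7 gives
$$\Lambda_{n+1}(f)=\sum_{1\le j\le k}\int\mu(dx)\,\Lambda_n(dt_j,dv)\prod_{l\le k,\ l\ne j}\Lambda(dt_l)\ \mathbf 1\{(x;h_1,\dots,h_k)\text{ is a family}\}\,f(t,v),$$
where $t$ is assembled from $x,t_1,\dots,t_k$ as in that lemma.

Comparison with (6) shows that $\Lambda_{n+1}$ results from $\Lambda_n$ by one growth step. Since $\Lambda_0=\Lambda$, the measure $\Lambda_n$ is also the distribution of the $n$-th stage of $\mathbf T(\mu)$, on the event that this stage is reached.

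Each stage determines all earlier ones. Hence the measures $\Lambda_n$ determine the joint distribution of the whole, possibly terminating, sequence of stages. The union of the stages is the rooted tree. ∎

**Example 8** (Integer steps)**.** A vertex of finite type $h$ is a leaf with probability $\mu(-h)/\nu(h)$. It has children of finite types $h_1,\dots,h_k$, $k\ge1$, with probability
$$\mathbf 1\{h_k\ge h\}\,\mu(h_1+\dots+h_k-h)\,\frac{\nu(h_1)\cdots\nu(h_k)}{\nu(h)}.$$
A vertex of type $\infty$ has children of types $h_1,\dots,h_k,\infty$ with probability $\mu([h_1+\dots+h_k,\infty))\,\nu(h_1)\cdots\nu(h_k)$.

If the walk is skip-free to the left, then $\nu=c\,\delta_1+(1-c)\delta_\infty$ for some $c$. The two offspring distributions become $c^{k-1}\mu(k-1)$ and $c^k\mu([k,\infty))$, which are $\tilde\pi$ and $\bar\pi$ in [7]. If $c=1$, there is one type, and (6) gives a size-biased number of children with a uniform position among them. These are the typically rooted and Eternal Galton-Watson Trees of [7].

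**Example 9** (Types are needed)**.** Let $\mu=\frac23\delta_1+\frac13\delta_{-2}$. A leaf has type $2$, so a vertex whose first child is a leaf has no second child. On the other hand, vertices with two children occur, since leaves occur and $\beta=1$. Hence $D(0)$ is not a single-type ordered Galton-Watson tree.

## 5. Distances and volume growth

### 5.1. The mean distance

The next formula does not require independence.

**Theorem 10.** *Let $X$ be stationary, with an a.s. connected record graph, and let $\theta=\mathbb P[\#D(0)=\infty]$. Then, for all $n\ge1$,*
$$\mathbb E[d(0,n)]=2a(n)-\theta n.$$

*Proof.* The edge from $v$ to $R(v)$ lies on the path between $0$ and $n$ if and only if $D(v)$ contains exactly one of these two vertices. Summing over $v$ and shifting by $-v$ gives
$$\mathbb E[d(0,n)]=\mathbb E\,\#\{j\in D(0):j+n\notin D(0)\}+\mathbb E\,\#\{j\in D(0):j-n\notin D(0)\}.$$
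Recall that $D(0)$ is an interval ending at $0$. The first count is therefore $\min(\#D(0),n)$. The second count is the same if $D(0)$ is finite, and it is $0$ otherwise. ∎

For a symmetric atomless step distribution, $\theta=0$ and $G(s)=(1-s)^{-1/2}$. Then $a(n)=2n\binom{2n}n4^{-n}$, which proves (1).

### 5.2. Volume of balls

Define
$$A(n)=\exp\Big(\sum_{k=1}^n\frac{p_k}{k}\Big),\qquad\rho_n=\frac{\log A(n)}{\log n}.$$
Note that $p_n\to\rho$ implies $\rho_n\to\rho$.

**Theorem 11** (Volume growth)**.** *Let $S$ be any random walk that does not drift to $-\infty$. For all integers $n,r\ge1$, one has $A(n)/(2e)\le a(n)\le e^2A(n)$ and*
$$\mathbb P[V_r\le n]\le\frac{8a(n)}r,\qquad\mathbb P[V_r\ge2n]\le\frac{9r}{a(n)}.\tag{7}$$
*Consequently, for all $\lambda>1$,*
$$\mathbb P\big[\,r/\lambda<a(V_r)<\lambda r\,\big]\ge1-35/\lambda.\tag{8}$$
*Almost surely, with the convention $1/0=\infty$,*
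$$\liminf_{r\to\infty}\frac{\log V_r}{\log r}=\frac1{\limsup\rho_n},\qquad\limsup_{r\to\infty}\frac{\log V_r}{\log r}=\frac1{\liminf\rho_n}.\tag{9}$$

Two lemmas are needed, both under the hypothesis of the theorem.

**Lemma 12.** *For all $n\ge1$, $A(n)/(2e)\le a(n)\le e^2A(n)$.*

*Proof.* Take $s=1-1/n$. Since $s^{n-1}\ge1/e$ and $(u_k)$ is non-increasing,
$$a(n)/e\le G(s)\le a(n)+nu_n\le2a(n).$$
By (4),
$$\log G(s)-\log A(n)=\sum_{k>n}\frac{p_ks^k}k-\sum_{k\le n}\frac{p_k(1-s^k)}k.$$
Each of the two sums lies in $[0,1]$. ∎

**Lemma 13.** *For all integers $n\ge1$ and $r\ge0$,*
$$\mathbb P[R^r(0)\ge n]\le\frac r{a(n)},\qquad\mathbb P[U(0,n)>r]\le2^{-\lfloor r/(3a(n))\rfloor}.$$

*Proof.* Assume that $r\ge1$, and let $q_r=\mathbb P[U(0,n)>r]=\mathbb P[R^r(0)<n]$. The increments of $k\mapsto R^k(0)$ are i.i.d. and positive, so $q_{k+l}\le q_kq_l$. By (3),
$$a(n)=\sum_{k\ge0}q_k\le r\sum_{j\ge0}q_r^j,$$
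which gives $1-q_r\le r/a(n)$.

For $l=\lceil2a(n)\rceil\le3a(n)$, Markov's inequality gives $q_l\le1/2$. Hence $q_{jl}\le2^{-j}$, which gives the second bound. ∎

*Proof of Theorem 11.* *Step 1: small balls.* If $V_r\le n$, then at least $n$ of the integers $1,\dots,2n$ are at distance more than $r$ from $0$. By Theorem 10 and concavity, each of these $2n$ integers has this property with probability at most $2a(2n)/r\le4a(n)/r$. Markov's inequality gives the first bound in (7).

*Step 2: large balls.* Let $C(v)=\bigcup_{l=0}^{3r}D_l(v)$. For every $k\in\{r,\dots,2r\}$, the ball of radius $r$ around $0$ is contained in $C(R^k(0))$. By (2),
$$(r+1)\,\mathbb P[V_r\ge2n]\le\sum_{k=r}^{2r}\mathbb P[\#C(R^k(0))\ge2n]=\sum_{k=r}^{2r}\mathbb E\big[\#D_k(0);\ \#C(0)\ge2n\big].$$
The last sum is at most $\mathbb E[\#C(0);\ \#C(0)\ge2n]$. When $\#C(0)\ge2n$, at least half of the points of $C(0)$ lie in $(-\infty,-n]$. A second use of (2), followed by Lemma 13, gives
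$$(r+1)\,\mathbb P[V_r\ge2n]\le2\sum_{l=0}^{3r}\mathbb E\,\#\{j\in D_l(0):j\le-n\}=2\sum_{l=0}^{3r}\mathbb P[R^l(0)\ge n]\le\frac{3r(3r+1)}{a(n)}.$$
The second bound in (7) follows.

*Step 3: proof of (8).* Since $0$ has infinitely many ancestors, (3) shows that $a(n)\to\infty$. Apply the first bound in (7) to the largest $n\geq1$ with $a(n)\le r/\lambda$. This gives $\mathbb P[a(V_r)\le r/\lambda]\le8/\lambda$. If there is no such $n$, the event is empty.

Let $N\ge2$ be the smallest integer with $a(N)\ge\lambda r$, and let $n=\lfloor N/2\rfloor$. Then $N\le3n$, so $a(n)\ge\lambda r/3$. Hence $\mathbb P[a(V_r)\ge\lambda r]\le\mathbb P[V_r\ge2n]\le27/\lambda$.

*Step 4: proof of (9).* Use (8) with $r=2^k$ and $\lambda=k^2$. The Borel-Cantelli lemma and monotonicity give $\log a(V_r)\sim\log r$ a.s. So $\log a(n)\sim\log r$ uniformly for $V_r\le n\le V_{r+1}$.

For such $n$, the ratio $\log a(n)/\log n$ lies between $\log(r+1)/\log V_{r+1}$ and $\log r/\log V_r$, up to factors $1+o(1)$. It is equivalent to the latter when $n=V_r$. Hence $\log r/\log V_r$ and $\log a(n)/\log n$ have the same lower and upper limits. Lemma 12 completes the proof. ∎

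### 5.3. Unimodular dimensions

Let $\lambda_r$ be the infimum of the probability that the root is a centre, over all equivariant, possibly randomized, coverings of $T$ by balls of radius $r$. The lower and upper unimodular Minkowski dimensions are the lower and upper limits of $-\log\lambda_r/\log r$.

Two facts about the unimodular Hausdorff dimension are used. It is at least the upper Minkowski dimension [5]. It equals the a.s. limit of $\log V_r/\log r$ whenever this limit exists and is constant [6, Section 2.2].

**Corollary 14.** *If $S$ oscillates and $\rho_n\to\rho\in[0,1]$, then the unimodular Minkowski and Hausdorff dimensions of $[T,0]$ both equal $1/\rho$.*

*Proof.* By (9) and the two facts above, it suffices to show that the lower Minkowski dimension is at least $1/\rho$.

The tree is one-ended, so its generations are defined up to a shift. Following [5], choose a uniform class of generations modulo $r$. Take as centres the vertices $v$ of this class with $D_r(v)\ne\emptyset$. Every vertex has a centre among its ancestors of orders $r,\dots,2r-1$. Hence $\lambda_{2r}\le\mathbb P[D_r(0)\ne\emptyset]/r$.

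By (2) and Lemma 13, for every $n$,
$$\mathbb P[D_r(0)\ne\emptyset]\le u_n+\mathbb E\,\#\{j\in D_r(0):j>-n\}\le\frac{a(n)}n+2^{-\lfloor r/(3a(n))\rfloor}.$$
Take $n=\lceil r^\gamma\rceil$ with $0<\gamma<1/\rho$. Since $a(n)=n^{\rho+o(1)}$, the right-hand side is $r^{-\gamma(1-\rho)+o(1)}$. The lower dimension is therefore at least $1+\gamma(1-\rho)$, which tends to $1/\rho$ as $\gamma\uparrow1/\rho$. ∎

**Example 15** (Every dimension occurs at mean zero)**.** A non-zero walk that is symmetric, or centred with finite variance, has $\rho=1/2$ and dimension $2$.

Now let $X_0+1$ have a critical offspring distribution in the domain of attraction of an $\alpha$-stable law, with $1\le\alpha\le2$. Then $T$ is the corresponding Eternal Galton-Watson Tree. For $\alpha>1$, $p_n$ tends to $1-1/\alpha$, the positivity parameter of the stable process without negative jumps.

For $\alpha=1$, choose $b_n$ with $n\mathbb P[X_0>b_n]\to1$ and put $c_n=n\mathbb E[X_0;X_0>b_n]$. The sequence $(S_n+c_n)/b_n$ is tight [14, Section XVII.5], while $c_n/b_n\to\infty$ by Karamata's theorem [9, Proposition 1.5.9b]. So $p_n\to0$.

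In all these cases the dimension is $\alpha/(\alpha-1)\in[2,\infty]$. Replacing $X$ by $-X$ gives $\rho=1/\alpha$ and dimension $\alpha\in[1,2]$.

## 6. Scaling limit of the record tree

Assume in this section that, for some $b_n>0$,
$$S_n/b_n\to Y_1\text{ in distribution},\qquad\rho:=\mathbb P[Y_1>0]\in(0,1).\tag{10}$$
Then $Y_1$ is strictly stable with some index $\alpha\in(0,2]$, and $p_n\to\rho$. The pair $(\alpha,\rho)$ determines the distribution of $Y_1$ up to a positive factor. Let $Y=(Y_t)_{t\in\mathbb R}$ be the corresponding Lévy process, with $Y_0=0$.

The following facts from [1, Sections 2 and 3] are used.

- Compact rooted real trees with a finite measure form a complete separable space for the Gromov-Hausdorff-Prokhorov distance $d^c_{GHP}$.
- The same holds for complete locally compact rooted real trees with a measure that is finite on bounded sets. The distance is $d_{GHP}=\int_0^\infty e^{-r}(1\wedge d^c_{GHP})\,dr$, where $d^c_{GHP}$ is evaluated on the balls of radius $r$ around the roots.
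- On compact trees the two distances define the same topology.

Let $\mathcal T_n$ be the record tree, rooted at $0$, with each edge replaced by a segment of length $1/a(n)$ and with mass $1/n$ at each vertex.

**Theorem 16** (Scaling limit)**.** *Under (10), $\mathcal T_n$ converges in distribution for $d_{GHP}$ to a random measured real tree $\mathcal T_{\alpha,\rho}$, whose distribution depends only on $(\alpha,\rho)$. This tree is unbounded, and its balls around the root have positive mass. For every $\lambda>0$, its distribution is unchanged when distances are multiplied by $\lambda^\rho$ and masses by $\lambda$.*

The theorem is proved after three lemmas. They use Skorokhod's theorem [19] that rescaled random walks converge in the $J_1$ topology as soon as their values at time $1$ converge in distribution. For $s\in\mathbb Q$ and $x\ge0$, put
$$\sigma^n_s(x)=R^{\lfloor xa(n)\rfloor}(\lfloor ns\rfloor)/n.$$

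**Lemma 17.** *The function $a$ is regularly varying with index $\rho$. Each $\sigma^n_s$ converges in distribution, for $J_1$, to a subordinator started at $s$ with Laplace exponent $\lambda^\rho/\Gamma(1+\rho)$.*

*Proof.* By (4),
$$\log\frac{G(e^{-\lambda\varepsilon})}{G(e^{-\varepsilon})}=\sum_{k\ge1}p_k\,\frac{e^{-\lambda\varepsilon k}-e^{-\varepsilon k}}k.$$
The coefficients of the $p_k$ have a common sign. As $\varepsilon\downarrow0$, each tends to $0$ and their sum tends to $-\log\lambda$. So the ratio tends to $\lambda^{-\rho}$. Karamata's Tauberian theorem [9, Theorem 1.7.1] gives $a(n)\sim G(e^{-1/n})/\Gamma(1+\rho)$, which proves the first claim.

Since $(u_k)$ is the renewal sequence of the ancestors of $0$, one has $G(z)=1/(1-\mathbb E[z^{R(0)}])$. Therefore
$$a(n)\big(1-\mathbb E[e^{-\lambda R(0)/n}]\big)\to\lambda^\rho/\Gamma(1+\rho),$$
and Skorokhod's theorem gives the second claim. ∎

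**Lemma 18.** *The variables $d(\lfloor ns\rfloor,\lfloor nt\rfloor)/a(n)$, $s,t\in\mathbb Q$, converge jointly in distribution. The limit depends only on $(\alpha,\rho)$.*

*Proof.* *Step 1: joint convergence of the ancestral lines.* The process $S_{\lfloor n\cdot\rfloor}/b_n$ and the countably many processes $\sigma^n_s$ are jointly tight. Let $(Y,(\sigma_s)_{s\in\mathbb Q})$ be a subsequential limit. By the representation theorem, the convergence may be taken to be almost sure. Let $\mathcal R_s$ be the closed range of $\sigma_s$.

Fix rationals $s<p<q$. By Lemma 1, the range of $\sigma_s^n$ meets $(p,q]$ if and only if
$$\max_{np<k\le nq}S_k\ \ge\max_{\lfloor ns\rfloor\le k\le np}S_k.$$
Almost surely, $Y$ is continuous at $s,p,q$. Also $p,q\notin\mathcal R_s$ a.s., since the closed range of a stable subordinator avoids any fixed point other than its origin.

Moreover, $\sup_{[p,q]}Y\ne\sup_{[s,p]}Y$ a.s. To see this, note that $\sup_{[p,q]}Y>Y_p$ a.s., by $\rho>0$ and Blumenthal's law. By right-continuity, $\sup_{[p,q]}Y=\sup_{[p',q]}Y$ for some rational $p'\in(p,q)$. For fixed $p'$, the difference $\sup_{[p',q]}Y-\sup_{[s,p]}Y$ is the sum of the atomless variable $Y_{p'}-Y_p$ and an independent variable, so it is a.s. non-zero.

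One can therefore pass to the limit and obtain, a.s.,
$$\mathcal R_s\cap(p,q)\ne\emptyset\iff\sup_{[p,q]}Y>\sup_{[s,p]}Y.$$
Thus $\mathcal R_s$ is a measurable function of $Y$, which is unchanged when $Y$ is multiplied by a positive constant.

In turn, $\sigma_s$ is a measurable function of $\mathcal R_s$. Indeed, by the law of large numbers for Poisson processes, the number of gaps of $\mathcal R_s\cap[s,\sigma_s(x)]$ longer than $\varepsilon$ is a.s. equivalent to $c_\rho\,x\,\varepsilon^{-\rho}$ as $\varepsilon\downarrow0$, for a constant $c_\rho>0$. So the subsequential limit is unique in distribution. Hence $(\sigma^n_s)_{s\in\mathbb Q}$ converges, to a limit depending only on $(\alpha,\rho)$.

*Step 2: distances.* Take this convergence to be almost sure, and let $\ell(s,t)=\inf\{x:\sigma_s(x)>t\}$. Since $\sigma_s$ is strictly increasing, its inverse is continuous, and
$$U(\lfloor ns\rfloor,\lfloor nt\rfloor)/a(n)\to\ell(s,t)\quad\text{for all rationals } s<t.$$
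Given $s<t$, choose a (random) rational $z$ such that $\mathcal R_s$ meets $(t,z)$. Write $i,j,k$ for $\lfloor ns\rfloor,\lfloor nt\rfloor,\lfloor nz\rfloor$. For large $n$, the closest common ancestor $w$ of $i$ and $j$ is smaller than $k$, by Lemma 1(2). Then
$$d(i,w)=U(i,j),\qquad d(j,w)=U(j,k)-U(w,k),\qquad U(w,k)=U(i,k)-U(i,j).$$
Therefore
$$d(i,j)/a(n)\to2\ell(s,t)+\ell(t,z)-\ell(s,z).\tag{11}$$
∎

**Lemma 19.** *For each integer $K\geq1$ there is a constant $C$ such that, for all $n,M\ge1$,*
$$\mathbb E\max\{U(i,j):-Kn\le i\le j\le Kn,\ j-i\le n/M\}\le C\,a(n)\,M^{-\rho/4}.$$

*Proof.* The value of $C$ may change from line to line. Let $\kappa=4/\rho$. Lemma 13 gives $\mathbb E[U(0,l)^\kappa]\le Ca(l)^\kappa$ for all $l\ge1$. Potter's bound [9, Theorem 1.5.6] gives $a(l)\le C(l/n)^{\rho/2}a(n)$ for $1\le l\le n$.

For $2^p\le n$, let $Z_p$ be the maximum of $U(k2^p,(k+1)2^p)$ over the dyadic blocks of length $2^p$ contained in $[-Kn,Kn]$. There are at most $2Kn2^{-p}$ such blocks, so
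$$\mathbb E[Z_p]\le\big(2Kn2^{-p}\,\mathbb E[U(0,2^p)^\kappa]\big)^{1/\kappa}\le C\,a(n)\,(2^p/n)^{\rho/4}.$$
Each interval $[i,j)$ in the statement is a disjoint union of dyadic blocks, with at most two blocks of each length $2^p\le n/M$. By Lemma 1(3), the maximum is at most $2\sum_{2^p\le n/M}Z_p$. Summing the geometric series gives the result. ∎

*Proof of Theorem 16.* The following principle is used twice. In a complete separable metric space, suppose that $\zeta_{n,M}$ converges in distribution as $n\to\infty$ for each $M$, and that
$$\lim_{M\to\infty}\limsup_{n\to\infty}\mathbb P[\operatorname{dist}(\zeta_n,\zeta_{n,M})>\varepsilon]=0\quad\text{for all }\varepsilon>0.$$
Then the distributions of the $\zeta_n$ form a Cauchy sequence for the Prokhorov metric. They converge to the limit, as $M\to\infty$, of the limit distributions of the $\zeta_{n,M}$.

*Step 1: finite subtrees.* For integers $K,M\ge1$, let $\mathcal T_{n,K}$ be the subtree of $\mathcal T_n$ spanned by the integers of $[-Kn,Kn]$, with mass $1/n$ at each of these integers.

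Call $\lfloor nk/M\rfloor$, $|k|\le KM$, the *grid points*, and let $i^+$ be the smallest grid point with $i^+\ge i$. Then $i^+-i\le n/M$. Let $\mathcal T_{n,K,M}$ be the subtree spanned by the grid points, with the mass of each $i$ moved to $i^+$.

A real tree spanned by finitely many weighted points depends continuously, for $d^c_{GHP}$, on their mutual distances and weights. By Lemma 18, $\mathcal T_{n,K,M}$ converges in distribution as $n\to\infty$.

*Step 2: removing the grid.* Let $g<i\le i^+$, where $g$ is the grid point preceding $i^+$. By Lemma 1, the closest common ancestor of $g$ and $i^+$ is also an ancestor of $i$. So the closest common ancestor of $i$ and $i^+$ lies on the path from $i^+$ to $g$. Hence $i$ is within distance $U(i,i^+)/a(n)$ of $\mathcal T_{n,K,M}$. By Lemma 19, the expected Hausdorff distance between $\mathcal T_{n,K}$ and $\mathcal T_{n,K,M}$ is at most $CM^{-\rho/4}$.

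By Theorem 10, the expected mass that is moved over a distance of at least $\varepsilon$ is at most
$$(2K+1)\,\frac{2a(n/M)}{\varepsilon\,a(n)},$$
which tends to $2(2K+1)M^{-\rho}/\varepsilon$ as $n\to\infty$. When this mass is at most $\varepsilon$, so is the Prokhorov distance between the two measures. The principle shows that $\mathcal T_{n,K}$ converges in distribution for $d^c_{GHP}$, and hence for $d_{GHP}$.

*Step 3: removing the window.* Fix $r>0$, and let $w_n=R^{\lceil ra(n)\rceil}(0)$. All vertices within graph distance $\lceil ra(n)\rceil$ of $0$ belong to $D(w_n)$. By Lemma 1, $D(w_n)\subseteq[-Kn,Kn]$ as soon as, for some $K'\le K$,
$$w_n\le K'n\qquad\text{and}\qquad\max_{-Kn\le k\le0}S_k>\max_{0\le k\le K'n}S_k.$$
On this event, $d_{GHP}(\mathcal T_n,\mathcal T_{n,K})\le e^{-r}$.

By Lemma 17, $w_n/n$ is tight, so the first condition holds with probability close to $1$ when $K'$ is large. The lower limit in $n$ of the probability of the second is at least $\mathbb P[\sup_{[-K,0]}Y>\sup_{[0,K']}Y]$. Since $\rho<1$, one has $\sup_{[-1,0]}Y>0$ a.s., so this probability tends to $1$ as $K\to\infty$ by scaling.

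The principle now gives the convergence of $\mathcal T_n$. The limit is determined by the limits in Lemma 18, and hence by $(\alpha,\rho)$.

*Step 4: properties of the limit.* Each $\mathcal T_n$ has points at every distance from the root, and this property passes to the limit. The mass of the closed ball of radius $\varepsilon$ around the root is upper semicontinuous for $d_{GHP}$. By (7) and Lemma 17, in the limit this mass is smaller than $\eta$ with probability at most $8\eta^\rho/\varepsilon$, so it is a.s. positive. Self-similarity follows by comparing $\mathcal T_{\lfloor\lambda n\rfloor}$ with $\mathcal T_n$, since $a(\lfloor\lambda n\rfloor)/a(n)\to\lambda^\rho$. ∎

**Remark 20.** If $Y$ has no negative jumps, then (10) can be realized by a walk that is skip-free to the left. In that case $\mathcal T_{\alpha,\rho}$ is the scaling limit of an Eternal Galton-Watson Tree (compare [3, 12]), and $\rho=1-1/\alpha\le1/2$. In particular, all non-zero centred walks of finite variance share one limit, even when their record trees are not Galton-Watson, as in Example 9.

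Different values of $\rho$ give different limits. Indeed, self-similarity with two exponents would make the mass of the unit ball invariant in distribution under scaling, whereas this mass is positive and finite. So the trees with $\rho>1/2$ differ from all those obtained when $Y$ has no negative jumps. Whether the limit also determines $\alpha$ is not studied here.

## 7. Record representable Family Trees

A random rooted Family Tree is *record representable* if it is distributed as $[T,0]$ for some stationary sequence, not necessarily ergodic. Trees are compared here without their order.

For an ordered tree, let $\prec$ be the depth-first order of [7], in which each vertex comes immediately after its other descendants. The representation theorem of [7] states that an infinite unimodular ordered Family Tree with a unique succession line is represented by a stationary sequence with values in $\{-1,0,1,\dots\}$. The succession line is unique when any two vertices are separated by finitely many vertices for $\prec$.

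**Theorem 21.** *A random rooted Family Tree is record representable if and only if it is unimodular. The sequence can be taken with values in $\{-1,0,1,\dots\}$.*

*Proof.* Necessity follows from (2). For sufficiency, conditioning on finiteness or on infiniteness preserves unimodularity, and a mixture of stationary sequences is stationary. So the two cases can be treated separately.

*Infinite trees.* Each vertex has at most one child with infinitely many descendants. Make this child the smallest, and order the remaining children uniformly at random. The ordered tree is unimodular.

In class $\mathcal I/\mathcal I$, any two vertices lie in a common finite descendant tree, which is an interval for $\prec$. In class $\mathcal I/\mathcal F$, the finite trees hanging from the bi-infinite path are consecutive intervals for $\prec$. In both cases the succession line is unique, and the theorem of [7] applies.

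*Finite trees.* Order all children uniformly at random, list the vertices as $v_1\prec\dots\prec v_N$, and let $v_J$ be the root. By unimodularity, $J$ is uniform given the unrooted ordered tree. Let $y_k+1$ be the number of children of $v_k$, and extend $y$ to $\mathbb Z$ with period $N$. Then $X_n=y_{J+n+1}$ is stationary. Its partial sums are $S_n=s_{J+n}-s_J$, where $s_0=0$ and $s_k-s_{k-1}=y_k$.

For $1\le k\le N$, call a vertex *pending at time $k$* if it belongs to $\{v_1,\dots,v_k\}$ and has no parent in this set. There are exactly $-s_k$ such vertices. Let $v_p$ be the parent of $v_k$.

If $k<l<p$, then $v_l$ lies in the descendant tree of a larger sibling of $v_k$. So every vertex pending at time $k$ is still pending at time $l$, as is $v_l$. Thus $s_l<s_k$. At time $p$, none of $v_k,\dots,v_{p-1}$ is pending, so $s_p\ge s_k$. Hence $p$ is the record of $k$ for $s$.

Finally, $s_N=-1$ and $s_l\le-1$ for $1\le l\le N$. By periodicity, the multiples of $N$ have no record. So the component of $J$ is $\{1,\dots,N\}$, and it is a copy of the given tree. ∎
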